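\documentclass[11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\allowdisplaybreaks

\begin{document}

\title{A characterization of the weights for the mean convergence\\ of Fourier-Dunkl series}
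\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all pairs of weights for which Fourier-Dunkl series converge in $L^p$, for every order $\alpha>-1$ and every $1<p<\infty$. The supremum of the norms of the partial sums is comparable to the norm of one Hilbert transform plus an explicit quantity attached to the origin, which is needed only when $\alpha<-1/2$. For a single weight the answer consists of Muckenhoupt conditions on the circle, and these also give a maximal inequality and almost everywhere convergence. The corresponding conditions on the interval, previously stated to be sufficient, are not.
\end{abstract}

\section{Introduction}

Fix $\alpha>-1$ and let $J_\alpha$ be the Bessel function of the first kind. The quotient $J_\alpha(z)/z^\alpha$ is understood as an even entire function. The kernel of the Dunkl transform on the real line (see~\cite{Dunkl}) is
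\[
   E_\alpha(ix)=2^\alpha\Gamma(\alpha+1)
   \left(\frac{J_\alpha(x)}{x^\alpha}+ix\,\frac{J_{\alpha+1}(x)}{x^{\alpha+1}}\right).
\]
Write $s_1<s_2<\cdots$ for the positive zeros of $J_{\alpha+1}$, and put $s_0=0$, $s_{-j}=-s_j$. On $(-1,1)$ consider the measure
\[
   d\mu_\alpha(x)=c_\alpha|x|^{2\alpha+1}\,dx,\qquad
   c_\alpha=\bigl(2^{\alpha+1}\Gamma(\alpha+1)\bigr)^{-1},
\]
and denote the norm of $L^p(d\mu_\alpha)$ by $\|\cdot\|_p$. Let $e_j$ be the positive multiple of $E_\alpha(is_jx)$ with $\|e_j\|_2=1$. Ciaurri and Varona~\cite{CV} showed that $\{e_j\}_{j\in\Z}$ is an orthonormal basis of $L^2(d\mu_\alpha)$. The expansions in this basis are the Fourier-Dunkl series, with partial sums
\[
   S_nf(x)=\int_{-1}^1K_n(x,y)f(y)\,d\mu_\alpha(y),\qquad
   K_n(x,y)=\sum_{j=-n}^ne_j(x)\overline{e_j(y)}.
\]
For $\alpha=-1/2$ they are the trigonometric series of period~$2$. Our problem is to find the weights $U$, $V$ for which
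\begin{equation}\label{problem}
   \|US_nf\|_p\le\cS\,\|Vf\|_p\qquad(n\ge0)
\end{equation}
with a finite constant $\cS$ independent of $n$ and $f$.

When $U=V$, this was solved for trigonometric series by Hunt, Muckenhoupt and Wheeden~\cite{HMW}, and the analogous problem for Jacobi series by Kerman~\cite{Ker}. For Fourier-Bessel series see~\cite{Wing,BP,GPRV2}. The closest work to ours, and as far as we know the strongest one on~\eqref{problem}, is that of Ciaurri, P\'erez, Reyes and Varona~\cite{CPRV}. They give as sufficient conditions certain $A_p$ conditions on $(-1,1)$, in which the weights are raised to a power $\delta>1$ if $U\ne V$. Their necessary conditions are $U\le CV$ and the integrability of four functions. The two sets of conditions are matched only for products of powers.

Here we give necessary and sufficient conditions, with no restriction on $\alpha$, on $p\in(1,\infty)$ or on the weights. We prove that~\eqref{problem} is equivalent to a two-weight inequality for the Hilbert transform together with one elementary condition at the origin. The former was characterized for $p=2$ in~\cite{LSSU,Lac,Hyt}, and for all $p$ in the recent preprint~\cite{LSSW}. It also turns out that the sufficient conditions of~\cite{CPRV} need a correction, even for $U=V$: since $e_j(1)=e_j(-1)$, the behaviour of the weights at one endpoint is tied to their behaviour at the other.

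We therefore identify $(-1,1)$ with the circle $\T=\R/2\Z$, whose distance is denoted by $d$. Thus $d(x,0)=|x|$ and $d(x,1)=1-|x|$. With $p'=p/(p-1)$, a function $w$ is in $A_p(\T)$ if it is positive and finite almost everywhere and
\[
   \sup_I\left(\frac1{|I|}\int_Iw\right)\left(\frac1{|I|}\int_Iw^{1-p'}\right)^{p-1}<\infty,
\]
where $I$ runs over all arcs, including those through the point $1\equiv-1$. We write $\cM$ for the uncentred maximal operator on $\T$, $L^p(w)$ for $L^p((-1,1),w\,dx)$, and $L^2$ for $L^2((-1,1),dx)$.

A pair of weights consists of measurable functions $0\le U<\infty$ and $0<V\le\infty$, with the convention $0\cdot\infty=0$. The letters $C$ and $c$ stand for positive constants that can change from line to line. Finally,
\[
   k=\alpha+\tfrac12,\qquad \kappa=\max\{0,-k\}\in[0,\tfrac12).
\]

\section{Main results}

Let $\cS\in[0,\infty]$ be the least constant such that~\eqref{problem} holds for all $f\in L^2(d\mu_\alpha)$. Put
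\[
   u(x)=U(x)^p|x|^{k(2-p)},\qquad v(x)=V(x)^p|x|^{k(2-p)}.
\]
We use the following form of the Hilbert transform, which takes account of the identification of the endpoints:
\[
   \cH g(x)=\mathrm{p.v.}\int_{-1}^1\frac{g(y)}{2\sin\frac{\pi(x-y)}2}\,dy .
\]
Let $\cN$ be the least constant such that $\|\cH g\|_{L^p(u)}\le\cN\|g\|_{L^p(v)}$ for all $g\in L^2$, and let
\[
   \cB=\sup_{0<r\le1}\ r\,
   \left\|\frac{U(x)}{(r+|x|)^{\alpha+3/2}}\right\|_p
   \left\|\frac{V(x)^{-1}}{(r+|x|)^{\alpha+3/2}}\right\|_{p'} .
\]

\begin{theorem}\label{thm1}
Let $\alpha>-1$ and $1<p<\infty$. There is a constant $C$, depending only on $\alpha$, such that for every pair of weights
\[
   C^{-1}(\cN+\cB)\le\cS\le C(\cN+\cB).
\]
If $\alpha\ge-1/2$, then $\cB\le C\cN$, so that $\cS$ is comparable to $\cN$.
\end{theorem}

The second theorem turns this into a criterion for convergence in real-variable terms. Define two measures on $\R$ by
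\[
   d\omega(s)=(1+s^2)^{\frac p2-1}\,u\bigl(\tfrac2\pi\arctan s\bigr)\,ds,\qquad
   d\sigma(s)=(1+s^2)^{\frac{p'}2-1}\,v\bigl(\tfrac2\pi\arctan s\bigr)^{1-p'}ds,
\]
and let $H^{\varepsilon,R}\nu(s)=\int_{\varepsilon<|s-t|<R}(s-t)^{-1}\,d\nu(t)$. We say that $(\sigma,\omega)$ satisfies $(T_p)$ if
\[
   \Bigl\|\Bigl(\sum_i\bigl|\lambda_i\chi_{I_i}H^{\varepsilon,R}(\chi_{I_i}\sigma)\bigr|^2\Bigr)^{1/2}\Bigr\|_{L^p(\omega)}
   \le C\Bigl\|\Bigl(\sum_i|\lambda_i|^2\chi_{I_i}\Bigr)^{1/2}\Bigr\|_{L^p(\sigma)}
\]
uniformly over finite families of compact intervals $I_i$, scalars $\lambda_i$, and $0<\varepsilon<R$. For $p=2$ it is enough to test one interval at a time.

\begin{theorem}\label{thm2}
Let $\alpha>-1$, $1<p<\infty$, and let $(U,V)$ be a pair of weights with $U\not\equiv0$ and $V\not\equiv\infty$. The following are equivalent:
\begin{itemize}
\item[(a)] Whenever $\|Vf\|_p<\infty$, we have $f\in L^1(d\mu_\alpha)$, and the sums $S_nf$ belong to $L^p(U^pd\mu_\alpha)$ and converge to $f$ in that space.
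\item[(b)] $\cS<\infty$.
\item[(c)] $\cB<\infty$, the functions $u$ and $v^{1-p'}$ are integrable, $(\sigma,\omega)$ satisfies $(T_p)$, and $(\omega,\sigma)$ satisfies $(T_{p'})$.
\end{itemize}
For $\alpha\ge-1/2$ the condition $\cB<\infty$ can be omitted from \textup{(c)}.
\end{theorem}

The equivalence with (c) is the only statement of this paper that depends on the preprint~\cite{LSSW}. For one weight the conditions are simpler and the conclusion is stronger.

\begin{theorem}\label{thm3}
Let $\alpha>-1$, $1<p<\infty$, and $0<U=V<\infty$. The following are equivalent:
\begin{itemize}
\item[(a)] $\cS<\infty$.
\item[(b)] If $\alpha\ge-1/2$,
\[
   U(x)^p|x|^{(\alpha+\frac12)(2-p)}\in A_p(\T);
\]
if $-1<\alpha<-1/2$,
\[
   U(x)^p|x|^{(2\alpha+1)(1-p)}\in A_p(\T)\quad\text{and}\quad U(x)^p|x|^{2\alpha+1}\in A_p(\T).
\]
\item[(c)] $\bigl\|U\sup_n|S_nf|\bigr\|_p\le C\|Uf\|_p$ for all $f\in L^p(U^pd\mu_\alpha)$.
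\end{itemize}
In that case $S_nf\to f$ in norm and almost everywhere for every $f\in L^p(U^pd\mu_\alpha)$.
\end{theorem}

\begin{corollary}
Let $U(x)=V(x)=|x|^\gamma(1-x)^A(1+x)^B$. Then $\cS<\infty$ if and only if
\[
   A=B,\qquad -1<Ap<p-1,\qquad \kappa p-1<\gamma p+k(2-p)<p-1-\kappa p .
\]
\end{corollary}

\begin{remark}
The conditions in Theorem~\ref{thm3}(b) are those of \cite[Theorems 1 and 2]{CPRV}, with arcs in place of subintervals of $(-1,1)$. The change matters. For $p=2$ and any $\alpha>-1$, the weight $U=V=(1-x)^{1/4}$ satisfies the hypotheses in~\cite{CPRV}, but $\cS=\infty$ by the corollary above. So those two theorems, and the corollary of~\cite{CPRV}, are false as stated. The error is in \cite[Lemma~1]{CPRV}, where the growth of $J_\alpha(zx)J_\alpha(zy)$ is bounded using $e^{(x+y)\Imag z}$ instead of $e^{(|x|+|y|)\Imag z}$. That lemma would make $K_n(1,-1)$ bounded, whereas $K_n(1,-1)=K_n(1,1)\to\infty$. We prove the kernel estimate that we need from the beginning.

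The term $\cB$ cannot be dropped when $\alpha<-1/2$. If $u=v=|x|^{\kappa p-1}$, then $u\in A_p(\T)$ and $\cN<\infty$ by~\cite{HMW}, while $\|U\|_p=\infty$ and $\cB=\infty$. Also, no condition with a power $\delta>1$ can be necessary. If $V=1$ on $(1/2,3/4)$, $V=\infty$ elsewhere, and $U$ is supported in $(1/8,1/4)$, then $\cN+\cB$ is finite as soon as $U^p$ is integrable.
\end{remark}

The contour integral and the splitting of the main part of the kernel into Hilbert transforms come from~\cite{CPRV}, and are classical for Fourier-Bessel series~\cite{Wat,Wing}. Recovering the Riesz projection from modulated partial sums is a standard device for trigonometric series. The use of a Blaschke factor in Lemma~\ref{lemH} is familiar from two-weight theory (see~\cite{Vol}). The maximal inequality is obtained by comparison with trigonometric series, in the manner of~\cite{Gil,Pre,GPRV1}; for the unweighted Dunkl transform see~\cite{EY}.

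\section{Auxiliary results}

We first collect some facts about $\cH$. Fix nonnegative functions $G_1,G_2\in L^2$. For a bounded operator $T$ on $L^2$ put
\[
   [T]=\sup\bigl\{|\langle Tg,h\rangle|:\ |g|\le G_1,\ |h|\le G_2\bigr\}.
\]
We use the same symbol for a kernel and its operator, so that $[K]=\iint K(x,y)G_1(y)G_2(x)\,dy\,dx$ if $K\ge0$. The seminorm $[\,\cdot\,]$ has these evident properties:
\begin{itemize}
\item $[m_1Tm_2]\le\|m_1\|_\infty\|m_2\|_\infty[T]$ for multiplication operators $m_1$, $m_2$;
\item $[K]\le[\,|K|\,]$, with equality if $K$ has rank one;
\item $[T]\le\liminf[T_n]$ if $T_n\to T$ strongly;
\item $[\overline T]=[T]$, where $\overline Tg=\overline{T\overline g}$.
\end{itemize}
In this section and the next, constants depend only on $\alpha$.

Let $\tau_j(x)=2^{-1/2}e^{i\pi jx}$, and let $P$ be the orthogonal projection onto the closed span of $\{\tau_j\}_{j\ge0}$. We shall use the kernels
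\[
   \Pi_{r,\xi}(x,y)=\frac{r}{(r+d(x,\xi))(r+d(y,\xi))},\qquad
   Q(x,y)=\frac{\chi_\Omega(x,y)}{\Delta}+\frac1{\sqrt\Delta},
\]
where $0<r\le1$, $\xi\in\T$, and
\[
   \Delta=2-|x|-|y|,\qquad \Omega=\{(x,y):\ xy<0,\ |x|>\tfrac12,\ |y|>\tfrac12\}.
\]
If $|x-y|>3/2$, then $(x,y)\in\Omega$ and $2-|x-y|=\Delta$. Hence
\begin{equation}\label{sine}
   \left|\frac1{\pi(x-y)}-\frac1{2\sin\frac{\pi(x-y)}2}\right|\le\frac C{2-|x-y|}\le CQ(x,y).
\end{equation}

\begin{lemma}\label{lemH}
We have $[\Id]\le[\cH]$ and $[P]\le[\cH]\le2[P]$. Moreover,
\[
   [1]+[\Pi_{r,\xi}]+[Q]\le C[\cH]\qquad(0<r\le1,\ \xi\in\T).
\]
\end{lemma}

\begin{proof}
The integral of the Dirichlet kernel shows that $\cH$ multiplies $e^{i\pi(j+1/2)x}$ by $-i\sgn(j+\frac12)$. Therefore
\begin{equation}\label{defR}
   \cR:=2P-\Id=ie^{-i\pi x/2}\,\cH\,e^{i\pi x/2},
\end{equation}
and $[\cR]=[\cH]$. As $m\to\infty$, $e^{-i\pi mx}\cR e^{i\pi mx}\to\Id$ strongly. This gives $[\Id]\le[\cH]$, and then $[P]\le[\cH]$. The identity $\cR=P-e^{-i\pi x}\overline Pe^{i\pi x}$ gives $[\cH]\le2[P]$.

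Put $\lambda=1-r$, $\zeta(x)=e^{i\pi(x-\xi)}$ and $\beta=(\zeta-\lambda)/(1-\lambda\zeta)$. Then $|\beta|=1$, and $P-\beta P\overline\beta$ is the orthogonal projection onto the line spanned by $(1-\lambda\zeta)^{-1}$. Its kernel has modulus
\[
   \frac{1-\lambda^2}{2\,|1-\lambda\zeta(x)|\,|1-\lambda\zeta(y)|}\ge\frac1{2\pi^2}\,\Pi_{r,\xi}(x,y).
\]
Since it has rank one, $[\Pi_{r,\xi}]\le4\pi^2[P]$. The bound for $[1]$ follows from $\Pi_{1,0}\ge1/4$.

Next, $\Delta=d(x,1)+d(y,1)$. Looking at the term with $2^{-j}<\Delta\le2^{1-j}$, we see that
\[
   \Delta^{-1/2}\le9\sum_{j\ge0}2^{-j/2}\,\Pi_{2^{-j},1}(x,y),
\]
so $[\Delta^{-1/2}]\le C[\cH]$. Finally, $\Omega$ is the union of two products of disjoint intervals. On each of them the kernel of $\cH$ has constant sign, and its modulus is $1/(2\sin\frac{\pi\Delta}2)\ge1/(\pi\Delta)$. Thus $[\chi_\Omega/\Delta]\le2\pi[\cH]$.
\end{proof}

We now turn to the Bessel functions. For $\Real z>0$ let
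\[
   a(z)=\sqrt{\tfrac{\pi z}2}\,J_\alpha(z),\qquad
   b(z)=\sqrt{\tfrac{\pi z}2}\,J_{\alpha+1}(z),\qquad
   b_*(z)=\sqrt{\tfrac{\pi z}2}\,Y_{\alpha+1}(z),
\]
where $Y_{\alpha+1}$ is the Bessel function of the second kind, and put $\theta=k\pi/2$. The following facts are in \cite[Chapters III, VII and XV]{Wat}. First,
\begin{equation}\label{ode}
   a'=\frac kz\,a-b,\qquad b'=a-\frac kz\,b,\qquad bb_*'-b'b_*=1 .
\end{equation}
For $|z|\le2$, with some $c_0>0$,
\begin{equation}\label{small}
   a(z)=c_0z^k\bigl(1+O(|z|^2)\bigr),\qquad b(z)=O(|z|^{k+1}).
\end{equation}
For $|z|\ge1/2$ and $t=\Imag z\ge0$,
\begin{equation}\label{large}
   a(z)=\cos(z-\theta)+O\Bigl(\frac{e^t}{|z|}\Bigr),\quad
   b(z)=\sin(z-\theta)+O\Bigl(\frac{e^t}{|z|}\Bigr),\quad
   b(z)+ib_*(z)=O(e^{-t}).
\end{equation}
The only zeros of $b$ in $\Real z>0$ are the $s_j$ with $j\ge1$. They are simple, $s_1>2$, and $s_j=\pi j+\theta+O(1/j)$. In particular $a(s_j)\ne0$ and $|a(s_j)|\to1$. The midpoints $M_n=(s_n+s_{n+1})/2$, $n\ge0$, satisfy
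\begin{equation}\label{Mn}
   M_n>1,\qquad M_n=\pi(n+\tfrac12)+\theta+O\bigl(\tfrac1{n+1}\bigr).
\end{equation}

Extend $a$ as an even function and $b$ as an odd function to $\R\setminus\{0\}$, and let $\psi=a+ib$. The first two equations in~\eqref{ode} remain valid. The functions $\phi_j=c_\alpha^{1/2}|x|^ke_j$ form an orthonormal basis of $L^2$, and the normalizing constants of~\cite{CV} give
\[
   \phi_0(x)=\sqrt{\alpha+1}\,|x|^k,\qquad
   \phi_j(x)=\frac{\psi(s_jx)}{\sqrt2\,|a(s_j)|}\quad(j\ne0).
\]
Let $\tS_n$ be the partial sum operators for this basis, so that $\tS_n(|x|^kf)=|x|^kS_nf$. Then $\cS$ is the least constant in
\begin{equation}\label{transplanted}
   \|\tS_ng\|_{L^p(u)}\le\cS\|g\|_{L^p(v)}\qquad(g\in L^2,\ n\ge0).
\end{equation}
The kernel of $\tS_n$ is real and symmetric:
\begin{equation}\label{kernel}
   \tK_n(x,y)=(\alpha+1)|xy|^k+\sum_{j=1}^n\frac{F(s_j)}{a(s_j)^2},
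\end{equation}
where, for fixed $x,y\ne0$ and $\Real z>0$,
\[
   F(z)=a(z|x|)a(z|y|)+\sgn(xy)\,b(z|x|)b(z|y|).
\]
By~\eqref{ode}, $(x-y)F(z)$ is the derivative of $b(zx)a(zy)-a(zx)b(zy)$ for $z>0$. The latter function tends to $0$ with $z$, because $2k+1>0$. So the continuous analogue of~\eqref{kernel} is
\begin{equation}\label{DM}
   D_M(x,y):=\frac1\pi\int_0^MF(z)\,dz=\frac{b(Mx)a(My)-a(Mx)b(My)}{\pi(x-y)} .
\end{equation}
From~\eqref{small} we get
\begin{equation}\label{Dsmall}
   |D_M(x,y)|\le CM^{2k+1}|xy|^k\qquad\text{if } M|x|\le2,\ M|y|\le2 .
\end{equation}

\begin{lemma}\label{lemK}
For $n\ge0$ and $x,y\in(-1,1)\setminus\{0\}$,
\[
   |\tK_n(x,y)-D_{M_n}(x,y)|\le C\bigl(|xy|^{-\kappa}+Q(x,y)\bigr).
\]
\end{lemma}

\begin{proof}
Let $q=(b+ib_*)/b$ and $t=\Imag z\ge0$. We have $|\sin(z-\theta)|^2=\sin^2(\Real z-\theta)+\sinh^2t$. So \eqref{large} and \eqref{Mn} give $|b(z)|\ge ce^t$ in two cases: when $t$ is large, and when $\Real z=M_n$ with $n$ large. The rest of the half-lines $\Real z=M_n$, $t\ge0$, is a compact set without zeros of $b$. Consequently $|q(z)|\le Ce^{-2t}$ on all these half-lines, and also whenever $t$ is large. By~\eqref{small} and~\eqref{large},
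\begin{equation}\label{Fbound}
   |F(z)|\le C\max\{1,|z|^{-2\kappa}\}\,|xy|^{-\kappa}e^{t(|x|+|y|)} .
\end{equation}

Integrate $Fq$ along the boundary of the half-strip $M_0<\Real z<M_n$, $t>0$, passing above $s_1,\dots,s_n$ on small semicircles. The bounds just obtained show that there is no contribution from infinity. On the real axis, $\Real(Fq)=F$. By~\eqref{ode}, $b'(s_j)=a(s_j)$ and $b_*(s_j)=-1/a(s_j)$, so the residue of $Fq$ at $s_j$ is $-iF(s_j)/a(s_j)^2$. In the limit, the semicircle at $s_j$ therefore contributes $-\pi F(s_j)/a(s_j)^2$. Taking real parts in Cauchy's theorem, we obtain
\[
   \sum_{j=1}^n\frac{F(s_j)}{a(s_j)^2}=\frac1\pi\int_{M_0}^{M_n}F(z)\,dz+R_n-R_0,
   \qquad R_n=\frac1\pi\Real\int_{M_n}^{M_n+i\infty}F(z)q(z)\,dz .
\]
In other words,
\[
   \tK_n-D_{M_n}=(\alpha+1)|xy|^k-D_{M_0}+R_n-R_0 .
\]
The first two terms on the right are $O(|xy|^{-\kappa})$, by~\eqref{Fbound} and $2\kappa<1$. Again by~\eqref{Fbound},
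\[
   |R_n|\le C|xy|^{-\kappa}\int_0^\infty e^{-t\Delta}\,dt=C\,\frac{|xy|^{-\kappa}}{\Delta}\qquad(n\ge0).
\]
This is enough if $\min\{|x|,|y|\}\le1/2$, and also if $(x,y)\in\Omega$.

It remains to consider $xy>0$ with $|x|,|y|>1/2$. Here~\eqref{large} gives
\[
   F(z)=\cos\bigl(z(x-y)\bigr)+O\bigl(e^{t(|x|+|y|)}/|z|\bigr).
\]
On the path of integration $|z|\ge\max\{1,t\}\ge t^{1/2}$. Since $|x-y|<1/2$,
\[
   |R_n|\le C\int_0^\infty e^{-3t/2}\,dt+C\int_0^\infty e^{-t\Delta}\,t^{-1/2}\,dt\le\frac C{\sqrt\Delta}. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

For $0<r\le1$ let
\[
   \eta_r(x)=\frac{|x|^k}{(r+|x|)^{k+1}},\qquad W_r(x,y)=r\,\eta_r(x)\eta_r(y).
\]
We prove a statement in which $p$ plays no role.

\begin{proposition}
For all nonnegative $G_1,G_2\in L^2$,
\[
   C^{-1}\Bigl([\cH]+\sup_{0<r\le1}[W_r]\Bigr)\le\sup_{n\ge0}\,[\tS_n]
   \le C\Bigl([\cH]+\sup_{0<r\le1}[W_r]\Bigr).
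\]
If $k\ge0$, then $[W_r]\le C[\cH]$ for all $r$.
\end{proposition}

The last assertion follows from Lemma~\ref{lemH}, because $W_r\le\Pi_{r,0}$ when $k\ge0$. We write $\Sigma=\sup_n[\tS_n]$.

\subsection{The upper bound}

Let $M=M_n$ and $r=1/M$. We claim that $|D_M|\le CW_r$ when $\min\{|x|,|y|\}<r$. By symmetry, let $|y|<r$. If $|x|\le2r$, the claim is~\eqref{Dsmall}. If $|x|>2r$, then $|x-y|\ge|x|/2$, $|\psi(Mx)|\le C$ and $|\psi(My)|\le C(|y|/r)^k$. Hence
\[
   |D_M(x,y)|\le C\,\frac{(|y|/r)^k}{|x|}\le CW_r(x,y).
\]

Now let $a_n(x)$ and $b_n(x)$ be equal to $a(Mx)$ and $b(Mx)$ for $|x|\ge r$, and to $0$ for $|x|<r$. These functions are bounded uniformly in $n$. By the claim, \eqref{sine}, \eqref{DM} and Lemma~\ref{lemK},
\[
   \tS_n=b_n\cH a_n-a_n\cH b_n+Z_n,\qquad
   |Z_n(x,y)|\le C\bigl(W_r(x,y)+|xy|^{-\kappa}+Q(x,y)\bigr).
\]
The function $|xy|^{-\kappa}$ equals $1$ if $k\ge0$, and is at most $CW_1$ if $k<0$. Lemma~\ref{lemH} gives the upper bound for $\Sigma$.

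\subsection{The lower bound: the Hilbert transform}

Consider the unimodular functions
\[
   m_n(x)=\exp\bigl(i\pi nx+i\theta(x-\sgn x)\bigr).
\]
Fix $j\in\Z$. By~\eqref{large} and the asymptotics of the zeros, $\overline{m_n}\,\phi_{n+j}\to\tau_j$ at every $x\ne0$ as $n\to\infty$. All these functions have norm $1$ in $L^2$, so the convergence also holds in $L^2$.

The operator $T_n=\overline{m_n}\,\tS_n\,m_n$ is an orthogonal projection. For large $n$ it fixes $\overline{m_n}\,\phi_{n+j}$ if $j\le0$, and annihilates it if $j>0$. Hence $T_n\tau_j\to\overline P\tau_j$ for each $j$, and so $T_n\to\overline P$ strongly. It follows that $[P]=[\overline P]\le\Sigma$, and by Lemma~\ref{lemH},
\begin{equation}\label{Hlower}
   [\cH]\le2\Sigma .
\end{equation}
This finishes the proof of the proposition for $k\ge0$.

\subsection{The lower bound: the origin}

Let $k=-\kappa<0$. Call a nonnegative kernel $K$ \emph{controlled} if $[K]\le C\Sigma$ for all $G_1,G_2$, with $C$ independent of $r$. Since $\tK_n$ is real and symmetric, the transpose of a controlled kernel is controlled. The kernel $\Pi_{r,0}$ is controlled by Lemma~\ref{lemH} and~\eqref{Hlower}. So is $|xy|^{-\kappa}$, which is a multiple of $\tK_0$. We must show that $W_r$ is controlled.

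By~\eqref{small} there is $\varepsilon\in(0,1)$ such that
\begin{equation}\label{positive}
   a(t)\ge c|t|^k,\qquad |b(t)|\le\tfrac12a(t)\qquad(0<|t|\le\varepsilon).
\end{equation}
Let $L\ge2$ be a constant, depending only on $\alpha$, which is chosen in the second step.

\smallskip
\emph{First step: $W_r$ is controlled on the square $|x|,|y|\le Lr$.} Let $n\ge0$ be the largest integer with $s_nLr\le\varepsilon$. Then $n+1\ge c/(Lr)$. On the square, \eqref{positive} gives $F(s_j)\ge cs_j^{2k}|xy|^k$ for $1\le j\le n$. So by~\eqref{kernel},
\[
   \tK_n(x,y)\ge c(n+1)^{2k+1}|xy|^k\ge c(Lr)^{-2k-1}|xy|^k\ge cL^{-2k-1}W_r(x,y).
\]
Test $\tS_n$ on the restrictions of $G_1$ and $G_2$ to $\{|x|\le Lr\}$ to conclude.

\smallskip
\emph{Second step: $W_r$ is controlled on the set $X=\{Lr\le|x|\le\frac12,\ |y|\le r\}$.} We may assume that $r\le1/(2L)$. Let $N$ be the largest integer with $M_{2N}r\le\varepsilon$. If $L$ is large, then $N\ge1$ and $c\le Nr\le C$, with constants independent of $L$. For $N\le n<2N$ and $(x,y)\in X$ we have $M_n|x|\ge cL\ge1$, and by~\eqref{positive},
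\[
   a(M_ny)\ge c(r/|y|)^\kappa .
\]

The factor $b(M_nx)$ in~\eqref{DM} oscillates, and we deal with this by averaging in $n$. By~\eqref{large} and~\eqref{Mn},
\[
   b(M_nx)^2=\tfrac12-\tfrac12\cos\bigl(2\pi n|x|+(\pi+2\theta)|x|-2\theta\bigr)+O\Bigl(\frac1{N|x|}\Bigr).
\]
The sum of these cosines over $N\le n<2N$ has modulus at most $1/\sin(\pi|x|)\le1/(2|x|)$. Since $N|x|\ge cL$, we can fix $L$ so large that
\[
   \frac1N\sum_{n=N}^{2N-1}b(M_nx)^2\ge\frac14\qquad(Lr\le|x|\le\tfrac12).
\]

Let $\beta_n(x)=\sgn(x)\,b(M_nx)$. These functions are uniformly bounded. On $X$ the functions $a(M_nx)$, $b(M_ny)$ and $Q$ are bounded, $\sgn(x-y)=\sgn x$, and $|x-y|$ is comparable to $|x|$. Thus~\eqref{DM} and Lemma~\ref{lemK} give
\[
   \beta_n(x)\tK_n(x,y)=\frac{b(M_nx)^2\,a(M_ny)}{\pi|x-y|}+O\Bigl(\frac1{|x|}+|xy|^{-\kappa}\Bigr).
\]
Also $1/|x|\le4\Pi_{r,0}$ and $W_r\le C(r/|y|)^\kappa/|x|$ on $X$. Averaging in $n$, we find that
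\[
   c\,W_r(x,y)\le\frac1N\sum_{n=N}^{2N-1}\beta_n(x)\tK_n(x,y)+C\,\Pi_{r,0}(x,y)+C|xy|^{-\kappa}
   \qquad\text{on }X .
\]
Multiply by $G_1(y)G_2(x)$ and integrate over $X$. Since $X$ is a product set, each term of the average contributes at most $C\Sigma$. This proves the second step.

\smallskip
\emph{Third step: the remaining points.} By symmetry it is enough to consider $|y|\le|x|$. If $|y|>r$, then $W_r\le C\Pi_{r,0}$. If $|y|\le r$ and $|x|>1/2$, then $W_r\le C|xy|^{-\kappa}$. All other points are covered by the first two steps. Hence $W_r$ is controlled, and the proposition is proved.

\subsection{End of the proof}

Let $G_1$ and $G_2$ range over the nonnegative functions of $L^2$ with
\[
   \|G_1\|_{L^p(v)}\le1,\qquad \|G_2\|_{L^{p'}(u^{1-p'})}\le1 .
\]
By H\"older's inequality and its converse, the supremum of $[T]$ is the least constant in $\|Tg\|_{L^p(u)}\le C\|g\|_{L^p(v)}$, $g\in L^2$. So the suprema of $\Sigma$ and $[\cH]$ are $\cS$ and $\cN$. Moreover,
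\[
   \eta_r^p\,u=\frac{U^p|x|^{2\alpha+1}}{(r+|x|)^{(\alpha+3/2)p}},\qquad
   \eta_r^{p'}v^{1-p'}=\frac{V^{-p'}|x|^{2\alpha+1}}{(r+|x|)^{(\alpha+3/2)p'}} .
\]
Hence the supremum of $\sup_r[W_r]$ is
\begin{equation}\label{Beta}
   \sup_{0<r\le1}r\,\|\eta_r\|_{L^p(u)}\|\eta_r\|_{L^{p'}(v^{1-p'})}=c_\alpha^{-1}\cB .
\end{equation}
Theorem~\ref{thm1} now follows from the proposition. \qed

\begin{remark}
One may instead let $G_1$ and $G_2$ range over the unit balls of a Banach function space and of the associate of a second one. The proposition then gives the same reduction for $L^p$--$L^q$ inequalities and for Lorentz and Orlicz norms, including weak and restricted weak type inequalities with $p>1$.
\end{remark}

\section{Proof of Theorem~\ref{thm2}}

Suppose that $\cS<\infty$. The case $n=0$ of~\eqref{problem} gives $\|U\|_p<\infty$ and $\|V^{-1}\|_{p'}<\infty$. So $\|Vf\|_p<\infty$ implies $f\in L^1(d\mu_\alpha)$. Since each $e_j$ is bounded, \eqref{problem} extends to all such $f$ by truncation. By Theorem~\ref{thm1} we have $\cN<\infty$. The bounds for $[1]$ and $[\Id]$ in Lemma~\ref{lemH} then show that $u$ and $v^{1-p'}$ are integrable, and that
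\begin{equation}\label{embedding}
   \|g\|_{L^p(u)}\le\cN\|g\|_{L^p(v)} .
\end{equation}
Note also that $u|x|^{-\kappa p}$ is integrable, since it equals $u$ or $U^p|x|^{2\alpha+1}$.

\subsection{Convergence and boundedness}

Assume (a). By the closed graph theorem, $L^p(V^pd\mu_\alpha)$ embeds continuously in $L^1(d\mu_\alpha)$. A second application shows that each $S_n$ is bounded from $L^p(V^pd\mu_\alpha)$ into $L^p(U^pd\mu_\alpha)$. The Banach-Steinhaus theorem gives (b).

For the converse we need a dense class of functions on which the series converges. The $\phi_j$ need not belong to $L^p(v)$, so we find one by means of the following lemma.

\begin{lemma}\label{lemW}
Let $u\ge0$ be integrable, $\lambda>0$ and $1<q<\infty$. If $g$ vanishes on $O=\{\cM u>\lambda\}$, then
\[
   \int_{-1}^1|\cH g|^q\,u\le C_q\lambda\int_{-1}^1|g|^q .
\]
\end{lemma}

\begin{proof}
By~\eqref{defR} we may replace $\cH$ by $\cR$, which is convolution on $\T$ with $\mathrm{p.v.}\,(1-e^{i\pi t})^{-1}$. We may also assume that $O\ne\T$. Write the open set $O$ as a union of closed arcs $I$ with disjoint interiors and $|I|=d(I,\T\setminus O)$. Each $I$ lies in an arc of length $2|I|$ that meets $\T\setminus O$, so $\int_Iu\le2\lambda|I|$. For $x,x'\in I$,
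\[
   |\cR g(x)-\cR g(x')|\le C\int_{d(y,I)\ge|I|}\frac{|I|\,|g(y)|}{d(x',y)^2}\,dy\le C\cM g(x').
\]
Therefore $\int_I|\cR g|^qu\le2\lambda\int_I(|\cR g|+C\cM g)^q$. Outside $O$ we have $u\le\lambda$ almost everywhere. Sum over $I$ and use the boundedness of $\cR$ and $\cM$ on $L^q(\T)$.
\end{proof}

Assume (b). By~\eqref{transplanted} and~\eqref{embedding}, it is enough to prove that $\tS_ng\to g$ in $L^p(u)$ for $g$ in a dense subset of $L^p(v)$. Since $\cM u$ is finite almost everywhere, we may take $g$ bounded and vanishing outside
\[
   E=\{y:\ \cM u(y)\le\lambda,\ |y|\ge2\delta\}
\]
for some $\lambda>0$ and $0<\delta<1/2$. Then $\tS_ng\to g$ in $L^2$, and hence in measure with respect to the finite measure $u\,dx$. By Vitali's theorem, it remains to show that the functions $|\tS_ng|^p$ are uniformly integrable for this measure.

For $|x|\le\delta$ and $y\in E$, \eqref{DM} and Lemma~\ref{lemK} give $|\tK_n(x,y)|\le C_\delta|x|^{-\kappa}$. So on $|x|\le\delta$ the sums $\tS_ng$ are dominated by a fixed function of $L^p(u)$.

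For $|x|>\delta$ we apply Theorem~\ref{thm1}, in the form~\eqref{transplanted}, with the exponent $2p$ and the weights
\[
   u_1=u\chi_{\{|x|>\delta\}},\qquad v_1=1\ \text{on }E,\qquad v_1=\infty\ \text{off }E .
\]
For this pair $\cN$ is finite by Lemma~\ref{lemW}. The quantity~\eqref{Beta} is finite because $\eta_r\le C_\delta$ on $|x|>\delta$. Thus $\{\tS_ng\}$ is bounded in $L^{2p}(u_1)$, which gives the uniform integrability. This proves (a).

\subsection{The testing conditions}

We use the following theorem of Li, Sawyer, Shen and Wick \cite[Theorem~1.1]{LSSW}. For positive Radon measures $\sigma,\omega$ on $\R$ and $1<p<\infty$, the operators $\varphi\mapsto H^{\varepsilon,R}(\varphi\sigma)$ are uniformly bounded from $L^p(\sigma)$ to $L^p(\omega)$ if and only if $(\sigma,\omega)$ satisfies $(T_p)$ and $(\omega,\sigma)$ satisfies $(T_{p'})$.

Under either (b) or (c), $u$ and $v^{1-p'}$ are integrable, so our $\sigma$ and $\omega$ are Radon measures. By Theorem~\ref{thm1}, it is enough to prove that $\cN<\infty$ is equivalent to the uniform boundedness of these truncations.

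Put $s=\tan\frac{\pi x}2$ and $g^\sharp(s)=(1+s^2)^{-1/2}g(x)$. Then $g\in L^2$ if and only if $g^\sharp\in L^2(\R)$. If also $t=\tan\frac{\pi y}2$, then
\[
   \sin\frac{\pi(x-y)}2=\frac{s-t}{\sqrt{(1+s^2)(1+t^2)}} .
\]
Hence $(\cH g)^\sharp=Hg^\sharp$, where $H$ is the Hilbert transform on $\R$, with kernel $1/(\pi(s-t))$. Changing variables in the norms, we see that $\cN$ is the least constant in
\begin{equation}\label{line}
   \|H(\varphi\sigma)\|_{L^p(\omega)}\le\cN\|\varphi\|_{L^p(\sigma)},
\end{equation}
taken over those $\varphi\in L^p(\sigma)$ for which $\varphi\sigma$ has a density in $L^2(\R)$. Such $\varphi$ are dense in $L^p(\sigma)$. If the truncations are uniformly bounded, \eqref{line} holds with a finite constant by Fatou's lemma.

Conversely, let $\cN<\infty$. We use Stechkin's classical argument. A Fourier multiplier $m$ of bounded variation that vanishes at $\pm\infty$ can be written as $m(\xi)=\frac12\int\sgn(\xi-\lambda)\,dm(\lambda)$. Its operator is thus a superposition of modulations of $H$, and satisfies~\eqref{line} with constant $\frac12\cN\operatorname{Var}(m)$. This applies, uniformly in $\varepsilon>0$, to convolution with $t/(t^2+\varepsilon^2)$ and with $\varepsilon/(t^2+\varepsilon^2)$. Indeed, their multipliers are $-i\pi\sgn(\xi)e^{-\varepsilon|\xi|}$ and $\pi e^{-\varepsilon|\xi|}$. Since
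\[
   \left|\frac{\chi_{\{|t|>\varepsilon\}}}t-\frac t{t^2+\varepsilon^2}\right|\le\frac{\varepsilon}{t^2+\varepsilon^2},
\]
the truncations are uniformly bounded. So (b) and (c) are equivalent. The last assertion of the theorem follows from $\cB\le C\cN$. \qed

\section{Proof of Theorem~\ref{thm3}}

We first compare $\tK_n$ with the Dirichlet kernel
\[
   \mathcal D_n(t)=\frac{\sin\bigl((n+\frac12)\pi t\bigr)}{2\sin\frac{\pi t}2}.
\]

\begin{lemma}\label{lemD}
Let $\Lambda(x,y)=\bigl(|x/y|^\kappa+|y/x|^\kappa\bigr)/(|x|+|y|)$. For $n\ge0$ and $x,y\in(-1,1)\setminus\{0\}$,
\[
   |\tK_n(x,y)-\mathcal D_n(x-y)|\le C\Bigl(\Lambda(x,y)+\frac1{2-|x|-|y|}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $M=M_n$. We have $Q\le C/\Delta$ and, since $2\kappa<1$, also $|xy|^{-\kappa}\le2\Lambda$. By~\eqref{sine} and~\eqref{Mn}, $\mathcal D_n(x-y)$ differs from $\sin(M(x-y))/(\pi(x-y))$ by at most $C/\Delta$. In view of Lemma~\ref{lemK}, it is enough to prove that
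\begin{equation}\label{compare}
   \left|D_M(x,y)-\frac{\sin M(x-y)}{\pi(x-y)}\right|\le C\Lambda(x,y).
\end{equation}
Put $s=Mx$ and $t=My$.

Suppose that $y/x\notin[1/2,2]$, so that $|x-y|\ge(|x|+|y|)/3$. Since $k+1\ge\kappa$, we have $|b(s)|\le C\min\{1,|s|^\kappa\}$ and $|a(t)|\le C\max\{1,|t|^{-\kappa}\}$. Hence $|b(s)a(t)|\le C\max\{1,|x/y|^\kappa\}$. The same holds with $x$ and $y$ interchanged, and~\eqref{compare} follows from~\eqref{DM}.

Now suppose that $y/x\in[1/2,2]$. By parity we may take $x,y>0$, and we need the bound $C/x$. If $s\le1$, both terms on the left of~\eqref{compare} are $O(1/x)$, by~\eqref{Dsmall} and $M\le1/x$. If $s>1$, let $\rho(z)=e^{-i(z-\theta)}\psi(z)$ for real $z\ge1/2$. By~\eqref{ode}, $\psi'=i\psi+(k/z)\overline\psi$. Together with~\eqref{large}, this gives $\rho(z)=1+O(1/z)$ and $\rho'(z)=O(1/z)$. Therefore
\begin{align*}
   \pi(x-y)D_M(x,y)&=\Imag\bigl(e^{i(s-t)}\rho(s)\overline{\rho(t)}\bigr)\\
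   &=|\rho(s)|^2\sin(s-t)+O\Bigl(\frac{|s-t|}s\Bigr)
   =\sin(s-t)+O\Bigl(\frac{|x-y|}x\Bigr). \qedhere
\end{align*}
\end{proof}

For every $\alpha$, condition (b) of Theorem~\ref{thm3} says that
\begin{equation}\label{Appm}
   u|x|^{\kappa p}\in A_p(\T)\quad\text{and}\quad u|x|^{-\kappa p}\in A_p(\T).
\end{equation}
It is trivial that (c) implies (a).

\subsection{Necessity of the $A_p$ conditions}

Assume (a), so that $\cN$ and $\cB$ are finite. On $I\times I$, where $I$ is the arc of centre $\xi$ and radius $r$, we have $\Pi_{r,\xi}\ge1/(4r)$. Thus Lemma~\ref{lemH} gives
\[
   \|\chi_I\|_{L^p(u)}\|\chi_I\|_{L^{p'}(u^{1-p'})}\le C\cN|I|,
\]
that is, $u\in A_p(\T)$. This is~\eqref{Appm} if $k\ge0$.

Let $k<0$. On an arc with $d(I,0)\ge|I|$, the function $|x|$ varies by at most a factor of~$2$. So on these arcs the $A_p$ inequality for $u|x|^{\pm\kappa p}$ follows from that for $u$. Any other arc is contained in an arc $I_r=[-r,r]$ with $r\le\min\{1,2|I|\}$. On $I_r$ we have
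\[
   (|x|/r)^{\pm\kappa}\le(r/|x|)^\kappa\le2r\,\eta_r(x).
\]
By~\eqref{Beta},
\[
   \bigl\||x|^{\pm\kappa}\chi_{I_r}\bigr\|_{L^p(u)}\,
   \bigl\||x|^{\mp\kappa}\chi_{I_r}\bigr\|_{L^{p'}(u^{1-p'})}\le C\cB\,r .
\]
This proves~\eqref{Appm}.

\subsection{The maximal inequality}

Assume~\eqref{Appm}. By the Cauchy-Schwarz inequality, $u\in A_p(\T)$. For $\xi\in\T$ let
\[
   \mathcal A_\xi g(x)=\int_{-1}^1\frac{|g(y)|}{d(x,\xi)+d(y,\xi)}\,dy .
\]
The part of this integral with $d(y,\xi)\le d(x,\xi)$ is at most $2\cM g(x)$, and the other part is its adjoint applied to $|g|$. If $w\in A_p(\T)$, then $\cM$ is bounded on $L^p(w)$ and on $L^{p'}(w^{1-p'})$ by Muckenhoupt's theorem~\cite{Muck}. So $\mathcal A_\xi$ is bounded on $L^p(w)$. By Lemma~\ref{lemD},
\[
   \sup_n|\tS_ng|\le\sup_n|\mathcal D_n*g|
   +C\Bigl(|x|^\kappa\mathcal A_0(|y|^{-\kappa}g)+|x|^{-\kappa}\mathcal A_0(|y|^\kappa g)+\mathcal A_1g\Bigr).
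\]
The theorem of Hunt and Young~\cite{HY} says that the first operator on the right is bounded on $L^p(w)$ for every $w\in A_p(\T)$, and in particular on $L^p(u)$. The other three are bounded on $L^p(u)$ because $u|x|^{\kappa p}$, $u|x|^{-\kappa p}$ and $u$ belong to $A_p(\T)$. This is (c).

Convergence in norm follows from the implication (b)$\Rightarrow$(a) of Theorem~\ref{thm2}. In particular, the finite linear combinations of the $e_j$ are dense in $L^p(U^pd\mu_\alpha)$. For each of them $S_nf=f$ when $n$ is large. So the maximal inequality gives almost everywhere convergence for every $f$ in that space. \qed

\begin{proof}[Proof of the corollary]
We check~\eqref{Appm}. Near the origin the two weights are comparable to $|x|^{\gamma p+k(2-p)\pm\kappa p}$, and the $A_p$ condition there means that both exponents lie in $(-1,p-1)$. Integrability of the weights and of their $(1-p')$-th powers at the endpoints requires $Ap,Bp\in(-1,p-1)$. In that case the $A_p$ product on the arc of centre $1$ and small radius $r$ is comparable to $r^{-p|A-B|}$, which forces $A=B$. Conversely, if $A=B$ and $-1<Ap<p-1$, then near that point both weights are comparable to the $A_p$ weight $d(x,1)^{Ap}$.
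\end{proof}

\end{document}
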